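\documentclass[preprint,amsmath,amssymb]{revtex4}
\begin{document}
\title{Scanning-rate laws for the calorimetric glass transition in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the hysteresis between the cooling and heating curves of a glass former vanishes with the scanning rate $\gamma$. Simulations of binary Lennard-Jones mixtures have been fitted by power laws with different exponents for the area and the height of the loop. We consider such mixtures with Monte Carlo dynamics in any dimension $D$. For any fixed number $N$ of particles, and a ground state that is unique up to symmetry, we prove that area and height follow power laws with the \emph{same} exponent. It is the smallest ratio of excess energy to barrier among the local minima, or one if that is smaller. Without any assumption on the landscape, we bound the width of a transition at temperature $T$ from below by an inverse power of $N\ln(1/\gamma)/T$. For an infinite fragile system, the $D$-dimensional East model, we prove that there is no power law: area and height both equal $\exp[-(1+o(1))\sqrt{2D\ln2\,\ln(1/\gamma)}\,]$.
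\end{abstract}

\maketitle

\section{Introduction}

A liquid that is cooled into the glass and then reheated does not retrace its path. The two energy curves enclose a loop, which shrinks when the scanning rate $\gamma$ is lowered. Simulations scan many orders of magnitude faster than experiments~\cite{vollmayr}, so a comparison of the two requires the law by which it shrinks. Br\"uning, St-Onge, Patterson and Kob~\cite{bspk} measured the loop for binary Lennard-Jones mixtures in $D=2$, 3 and 4. They fitted its area by $\Delta A\propto\gamma^{\alpha}$ and its height by $\Delta E\propto\gamma^{\epsilon}$, with $\alpha=0.40\pm0.02$ and $\epsilon=0.17\pm0.03$ in all three dimensions. They then extrapolated the width $\Delta A/\Delta E\propto\gamma^{0.23}$ to laboratory rates.

Calorimetric loops have since been reproduced numerically with East-like models~\cite{keys}. The glass transition temperature $T_g$ has been estimated by matching the relaxation and cooling times~\cite{keys,hudson}, and from an approximate kinetic theory~\cite{peredo}. Recent scaling laws for loop areas concern a swept field at fixed temperature~\cite{sun}. More is known about the residual energy after cooling. For a two-level system it is a power of $\gamma$, whose exponent is the ratio of energy splitting to barrier~\cite{huse}. The same ratio fixes the optimal convergence of simulated annealing on a finite state space~\cite{catoni}, and hierarchical models have been analyzed asymptotically on cooling and heating~\cite{prados}. The residual energy does not determine the loop, however. A degree of freedom that froze and thawed abruptly at the same temperature would store energy without any hysteresis. To our knowledge the rate dependence of the loop has not been derived for the mixture, or for the East model, whose equilibrium relaxation time is known rigorously in every dimension~\cite{cfm}.

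In the present paper we derive it for both. For a finite mixture we prove the power laws and identify their exponents, and we find $\alpha=\epsilon$. We also show, at finite rates and with constants polynomial in $N$, that the transition cannot keep narrowing as a power of $\gamma$. For the East model we obtain the law in the thermodynamic limit, including its dependence on $D$.

The models are defined in Section II. Section III treats first the mixture and then the East model, going in each case from microscopic estimates to the loop. Section IV collects the conclusions and their limitations.

\section{Models and Details of the Temperature Cycle}

We set $k_B=1$, $\beta=1/T$ and $\ell=\ln(1/\gamma)$. The system starts in equilibrium at a fixed temperature $T_0=1/\beta_0$. It is cooled to $T_m\ge0$ and reheated to $T_0$ according to $T(t)=T_m+\gamma|t|$. Let $E_c(T)$ and $E_h(T)$ be the mean energies per particle, or per site, on cooling and heating. We define
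\begin{equation}
h=E_c-E_h,\qquad \Delta E=\max_T|h(T)|,\qquad \Delta A=\int_{T_m}^{T_0}|h(T)|\,dT .
\end{equation}
The letters $C$ and $c$ denote positive constants that are independent of $\gamma$ and may change from line to line.

The mixture consists of $N$ particles in a periodic cube of edge $L$. They interact through the truncated and shifted Lennard-Jones potentials of Refs.~\cite{ka,bspk}. The composition and the dimension are arbitrary. We measure the potential energy $U(x)$ from its global minimum, and $dx$ is the uniform probability measure on configurations.

Each particle attempts, at rate one, a displacement drawn uniformly from an open cube of edge $\delta\le L$ centered at zero. The move is accepted with probability $\min(1,e^{-\beta\Delta U})$. The kernel of proposals is written $\mathcal P(x,dy)$; it is symmetric and has total rate $N$. This dynamics replaces the Nos\'e--Hoover dynamics of Ref.~\cite{bspk}. In simulations of the mixture it reproduces the slow Newtonian relaxation~\cite{berthier}.

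The East model~\cite{jackle,cfm} has variables $n_x\in\{0,1\}$ on the infinite lattice $\mathbb Z^D$, and each excitation ($n_x=1$) has unit energy. In equilibrium the sites are independently excited with probability $q=1/(1+e^\beta)$. Every site has a Poisson clock of rate one, and every ring carries an independent uniform number $\xi\in[0,1]$. A ring at $x$ is \emph{legal} if one of the $D$ neighbors $x-e_i$ is excited, and $c_x$ is the indicator of this condition. A legal ring sets $n_x=1$ if $\xi\le q$, and $n_x=0$ otherwise. The initial condition counts as a legal ring at every site. We order sites coordinate by coordinate, write $[y,x]=\{u:y\le u\le x\}$, and measure lattice distances in the maximum norm.

\section{Results and Discussion}

\subsection{Lennard-Jones mixtures}

We begin with the energy landscape. A \emph{route} is a finite sequence of configurations joined by possible single-particle moves. Let $W(x)$ be the infimum, over routes from $x$ to a ground state, of the highest energy on the route. Nearby configurations are joined by $N$ small moves, so $W$ is continuous. The barrier of a local minimum $y$ is $W(y)-U(y)$, and we define
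\begin{equation}\label{kappa}
\kappa=\min\Big\{1,\ \min_y\frac{U(y)}{W(y)-U(y)}\Big\},\qquad \theta=\frac{\kappa}{1+\kappa}\le\frac12 ,
\end{equation}
where $y$ runs over the local minima with a positive barrier.

Only finitely many ratios occur in Eq.~(\ref{kappa}). Indeed, $U$ is piecewise rational, so its local minima form a semialgebraic set. Such a set has finitely many connected components~\cite{bcr}, and $U$ and $W$ are constant on each of them. In particular $\kappa>0$. If $W(x)>U(x)$, the component of $\{U\le U(x)\}$ containing $x$ contains a local minimum with the same value of $W$. Therefore
\begin{equation}\label{UW}
U(x)\ge\theta W(x)\quad\text{for all }x .
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{Fix $N$, $D$, $L$ and the composition. Suppose that the ground states form one connected set, up to permutations of like particles and symmetries of the box. Let $T_m=c_0/\ell$ with a constant $c_0>0$. If $\kappa<1$, take $c_0<d$, where $d$ is the barrier of a minimum that attains $\kappa$. Then, as $\gamma\to0$,}
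\begin{equation}\label{res1}
\Delta A=\gamma^{\kappa+o(1)},\qquad \Delta E=\gamma^{\kappa+o(1)} .
\end{equation}

The condition on $c_0$ says that the cycle passes below the temperature $d/\ell$ at which this minimum freezes. We stop short of $T=0$ because moves of fixed size are almost all rejected there, so that even the vibrations would freeze. The next result needs neither this restriction nor the assumption on the ground states.

\medskip\noindent\textbf{Result 2.} \emph{Fix $D$, the density, $\delta$, $T_0$ and $p>0$. There is a constant $C$ such that, for all $2\le N\le1/\gamma$, all compositions and all $T_m\ge0$,}
\begin{equation}\label{res2}
|h(T)|\le CN^C\,\frac{\ell^3}{T^4}\,\Delta A+\gamma^p
\qquad\text{\emph{for}}\quad\max(\gamma,2T_m)\le T\le T_0/2 .
\end{equation}

We derive Result 2 first. Until that derivation is complete, constants are also independent of $N$.

\emph{The repulsive core.} With probability at least $1/2$, a proposal puts the particle farther than $r_0=(\delta/2)(2N)^{-1/D}$ from all others. We call such a move good. The interaction energy of a particle is always at least $-U_1$, and after a good move it is at most $U_1$, where $U_1=CN^C$.

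Let $\zeta=\beta_0/(8N)$ and $V=e^{\zeta U}$. For $\Delta>0$ and $\beta\ge\beta_0$ we have $e^{-\beta\Delta}(e^{\zeta\Delta}-1)\le\zeta/\beta_0$. Uphill moves therefore increase $V$ at a mean rate of at most $V/8$. If $U\ge CN^C$, some particle has interaction energy above $U_1+1/\zeta$. Its good moves decrease $V$ at a mean rate of at least $(1-e^{-1})V/2>V/4$. Hence
\[
d\langle V\rangle/dt\le-\langle V\rangle/8+e^{CN^C}.
\]
Half of configuration space has all distances above $cN^{-1/D}$, so the initial partition function is at least $e^{-CN^C}$. It follows that $\langle V\rangle\le e^{CN^C}$ initially, and hence throughout the cycle.

Now run a second system, with potential $\min(U,M)$, using the same random numbers. The initial states can be taken equal and of energy below $M$, except with probability $e^{CN^C-\beta_0M}$. The two systems then agree until the second accepts a move to $U\ge M$, which happens at a rate of at most $Ne^{-\zeta M}V$. Also $\langle(U-M)_+\rangle\le\zeta^{-1}e^{-\zeta M}\langle V\rangle$. For $M=CN^C\ell$ the two energy curves thus differ by at most $\varepsilon_M=e^{-\zeta M/2}$. A large $C$ makes $\varepsilon_M$ smaller than any prescribed power of $\gamma$. From now on we use the capped potential, so that $0\le U\le M$.

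\emph{Analyticity in the temperature.} Write $w=e^{-\beta U}$, $Z=\int w\,dx\le1$ and $\pi=w/Z$. Define the bounded operator $A_\beta$ through the Dirichlet form
\begin{equation}
\mathcal D(g)=\int g^*A_\beta g\,dx=\frac12\int dx\,\mathcal P(x,dy)\,e^{-\beta\max[U(x),U(y)]}\,|g(y)-g(x)|^2 .
\end{equation}
The master equation for the probability density $\rho$ reads
\begin{equation}\label{master}
\pm\,\partial_\beta\rho=-G_\beta\rho,\qquad G_\beta=\lambda A_\beta w^{-1},\qquad\lambda=\frac1{\gamma\beta^2},
\end{equation}
with the upper sign on cooling.

Fix a real $\beta_*\ge\beta_0/2$, with weight $w_*$, and let $\|\rho\|^2=\int|\rho|^2/w_*\,dx$. Put $r=c/M$ with $c$ small. For complex $\beta$ with $|\beta-\beta_*|\le3r$, both $w$ and the weights in $\lambda\mathcal D$ differ from their values at $\beta_*$ by a relative amount below $1/10$.

Suppose that $(z+G_\beta)(wg)=\nu$ with $|\arg z|\le135^\circ$. Then
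\[
z\int w|g|^2dx+\lambda\mathcal D(g)=\int g^*\nu\,dx .
\]
The two terms on the left make an angle below $150^\circ$, so their sum has modulus at least $c|z|\int w_*|g|^2dx$. The Cauchy--Schwarz inequality gives $\|wg\|\le C\|\nu\|/|z|$. Since $z+G_\beta$ is invertible for large $|z|$, it is invertible in the whole sector, and
\begin{equation}\label{sector}
\|(z+G_\beta)^{-1}\|\le C/|z|,\qquad\|e^{-\tau G_\beta}\|\le C\quad\text{for }|\arg\tau|\le20^\circ .
\end{equation}
The second bound follows from the first by the inverse Laplace transform. Neither constant depends on $\gamma$. Cauchy's estimate then gives $\|\partial_\beta e^{-\tau G_\beta}\|\le C/r$ for $|\beta-\beta_*|\le r$.

Let $\beta_*=1/T$, with $T$ as in Result 2. The solution of the linear equation (\ref{master}) continues analytically to the disk around $\beta_*$. We bound it by freezing the coefficients, following Kato and Tanabe~\cite{kato}. On cooling, put $\beta'=\beta_*-r$ and take $|z-\beta_*|\le r/4$, so that $|\arg(z-\beta')|<20^\circ$. Differentiating $e^{-(z-s)G_s}\rho(s)$ along the segment from $\beta'$ to $z$ gives
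\[
\rho(z)=e^{-(z-\beta')G_{\beta'}}\rho(\beta')+\int_{\beta'}^z\big[\partial_\beta e^{-\tau G_\beta}\big]_{\beta=s,\,\tau=z-s}\,\rho(s)\,ds .
\]
By Gr\"onwall's inequality, $\|\rho(z)\|\le C\|\rho(\beta')\|$. On heating we start from $\beta'=\beta_*+r$ instead.

It remains to bound the physical density $\rho(\beta')$. Each particle sits at its initial position or at one of its past proposals. Condition on the attempt times and select one of these possibilities for every particle. The selected positions have joint density at most $e^{\beta_0M}(L/\delta)^{DN}$. Summing over the selections and averaging over the attempt times, we obtain
\[
\rho\le e^{\beta_0M}\big[(1+2T_0/\gamma)(L/\delta)^D\big]^N\le e^{2\beta_0M}.
\]
Thus $\|\rho(\beta')\|\le e^{\beta_*M}$. It follows that $h$, as a function of $\beta$, is analytic for $|\beta-\beta_*|\le r/4$ and bounded there by $e^{3\beta_*M}$.

Let $F$ be any function with these two properties, and let $I=[\beta_*-r/8,\beta_*+r/8]$. Its Taylor polynomial $P$ of degree $k=\lceil6\beta_*M\rceil$ approximates it on $I$ to within $\varepsilon_M$. Expansion in Legendre polynomials gives $|P(\beta_*)|\le(k+1)^2|I|^{-1}\int_I|P|$. Markov's inequality for polynomials gives $|P'(\beta_*)|\le2k^2|I|^{-1}\max_I|P|$. Hence
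\begin{equation}\label{poly}
|F(\beta_*)|\le Ck^2\Big(M\!\int_I|F|\,d\beta+\varepsilon_M\Big),\qquad
|F'(\beta_*)|\le Ck^2M\Big(\max_I|F|+\varepsilon_M\Big).
\end{equation}
Take $F=h$ in the first inequality and use $\int_I|h|\,d\beta\le4\beta_*^2\Delta A$. This proves Result 2.

\emph{A Poincar\'e inequality for the landscape.} We turn to Result 1, so constants may now depend on $N$. All functions below are invariant under the symmetries named there. Fix $\eta>0$ and $W_0$. Let $O$ be a small cube in configuration space, centered on a ground state, on which $U\le\eta$. Then $Z\ge ce^{-\eta\beta}$. With $\bar g$ the mean of $g$ over $O$, we claim that
\begin{equation}\label{poinc}
\int_{W\le v}(g-\bar g)^2dx\le Ce^{\beta(v+\eta)}\mathcal D(g),\qquad0\le v\le W_0,
\end{equation}
where $C$ depends on $\eta$ and $W_0$. The proof is the path argument of Holley and Stroock~\cite{holley}.

By the assumption on the ground states, any $x$ has a route with energies below $W(x)+\eta/3$ to the center of a symmetry image of $O$. Randomize the initial positions and each new position independently in small cubes. Then append $N$ moves that resample the particles uniformly in that image of $O$. This random route starts uniformly in a neighborhood of $x$ and ends at an independent uniform point of the image. Each step has a law bounded by $C\,dx\,\mathcal P(x,dy)$.

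Sum the increments of $g$ along the route and apply the Cauchy--Schwarz inequality. For small enough cubes this bounds the integral of $(g-\bar g)^2$ over the neighborhood by $Ce^{\beta(v+\eta)}\mathcal D(g)$, whenever the neighborhood meets $\{W\le v\}$. Finitely many neighborhoods cover the compact set $\{W\le W_0\}$, which proves Eq.~(\ref{poinc}).

The same routes give a crude mixing bound. From any configuration, $N$ good moves reach the compact set on which all distances are at least $r_0$. From there a random route reaches the uniform law on $O$, up to symmetry. At fixed $\beta$, two copies of the system can therefore be coupled in unit time, up to symmetry, with probability at least $ce^{-C_0\beta}$. We make this construction once, so that $C_0$ does not depend on the $\eta$ used below.

\emph{Upper bound on the loop.} For $|\varphi|\le1$ with $\langle\varphi\rangle_\pi=0$, define $g$ by $(1+G_\beta)(\pi g)=\pi\varphi$. Then $g$ is the expectation of $\varphi$ after an exponential time of mean $\lambda$, so $|g|\le1$ and $\langle g\rangle_\pi=0$. The quantity
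\[
X(\varphi)=\langle\varphi g\rangle_\pi=\langle g^2\rangle_\pi+\lambda\mathcal D(g)/Z
\]
is a positive quadratic form in $\varphi$. For $\beta\le\eta\ell$ the mixing bound gives $X\le Ce^{C_0\beta}/\lambda$.

For $\beta\ge\eta\ell$ we use $X\le\langle|g-\bar g|\rangle_\pi$. By Eq.~(\ref{UW}), $w\le\gamma^2$ where $W\ge2/(\theta\eta)$. We divide the rest of configuration space into finitely many shells $j\eta\le W<(j+1)\eta$. On shell $j$ we have $w\le e^{-\beta\theta j\eta}$. By Eq.~(\ref{poinc}) and $\theta\le1/2$,
\[
\int_{\rm shell}|g-\bar g|\,dx\le\min\Big\{2,\big[Ce^{\beta(j+2)\eta}\mathcal D(g)\big]^{1/2}\Big\}\le C\big[e^{\beta(j+2)\eta}\mathcal D(g)\big]^\theta .
\]
The dependence on $j$ cancels in the product. Since $\mathcal D(g)\le X/\lambda$, we find
\[
X\le Ce^{2\eta\beta}\big[(X/\lambda)^\theta+\gamma^2\big],\qquad\text{hence}\qquad X\le Ce^{4\eta\beta}(\lambda^{-\kappa}+\gamma^2).
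\]
As $\eta$ is arbitrary, $X\le\gamma^{\kappa-o(1)}$, uniformly in $\varphi$ and in $\beta_0/2\le\beta\le2/T_m$. The Cauchy--Schwarz inequality for the form $X$, applied to $\varphi$ and the centered sign of $g$, gives the same bound for $\langle|g|\rangle_\pi$.

Now let $\chi=(1+G_\beta)^{-1}\partial_\beta\pi$. Since $\partial_\beta\pi=(\langle U\rangle_\pi-U)\pi$ and $M=C\ell$, we have $\|\chi\|_1\le\gamma^{\kappa-o(1)}$. By Eq.~(\ref{sector}), Eq.~(\ref{poly}) applies to $F=\int\psi\chi\,dx$ for every $|\psi|\le1$. Hence also $\|\partial_\beta\chi\|_1\le\gamma^{\kappa-o(1)}$.

The function $\pi\mp\chi$ nearly solves the master equation:
\[
(\pm\partial_\beta+G_\beta)(\pi\mp\chi)=\pm\chi-\partial_\beta\chi .
\]
The evolution contracts the $L^1$ norm, and the range of $\beta$ is $O(\ell)$. Integrating the error over both legs gives
\begin{equation}\label{tv}
\|\rho-\pi\|_1\le\gamma^{\kappa-o(1)}
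\end{equation}
throughout the cycle. Therefore $\Delta A/T_0\le\Delta E\le\gamma^{\kappa-o(1)}$.

\emph{Lower bound on the loop.} Put $g=\sqrt{\rho/\pi}$ and $\Sigma=\int\mathcal D(g)Z^{-1}dt$, integrated over the cycle. The relative entropy $H=\int\rho\ln(\rho/\pi)\,dx$ obeys
\begin{equation}\label{entropy}
\dot H\le-4\mathcal D(g)/Z+\dot\beta\,(\langle U\rangle_\rho-\langle U\rangle_\pi).
\end{equation}
It starts at zero and stays nonnegative, and the equilibrium term cancels between the legs. Thus $4\Sigma\le N\Delta A/T_m^2$, and it suffices to show that $\Sigma\ge\gamma^{\kappa+o(1)}$.

Suppose first that $\kappa=1$. By Eq.~(\ref{tv}), the probability of $\{U\le1\}$ changes on cooling by an amount of order one. By the Cauchy--Schwarz inequality, the net current into any set is at most $C[\mathcal D(g)/Z]^{1/2}$. Hence $c\le(\Sigma/\gamma)^{1/2}$, as required.

Suppose now that $\kappa<1$. Let $y$ be the minimum in Result 1, so that $U(y)=\kappa d$ and $W(y)=(1+\kappa)d$. Let $\mathcal C$ consist of the configurations reached from $y$ by routes with energies below $W(y)$, together with their symmetry images. On $\mathcal C$ we have $W=W(y)$, and hence $U\ge\kappa d$ by Eq.~(\ref{UW}). Every move out of $\mathcal C$ ends at an energy of at least $W(y)$.

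Fix a small $s>0$ with $c_0(1+4s)<d$. We take $\eta$ much smaller than $s$, and let $\lesssim$ hide factors $C\gamma^{-O(\eta)}$. Up to such factors $\pi(\mathcal C)$ equals $e^{-\beta\kappa d}$. Equation~(\ref{tv}) gives $\bar g\to1$. Equation~(\ref{poinc}) then bounds the deviation from equilibrium in $\mathcal C$ and the outward current $J$:
\begin{align}
\int_{\mathcal C}\pi\,(g-\bar g)^2dx&\lesssim\pi(\mathcal C)\,e^{\beta W(y)}\mathcal D(g),\label{trap1}\\
J\le\frac{Ne^{-\beta W(y)}}Z\int_{\mathcal C}g^2dx&\lesssim e^{-\beta W(y)}+\mathcal D(g).\label{trap2}
\end{align}

Assume that $\Sigma\le\gamma^{\kappa+10s}$ for arbitrarily small $\gamma$. Consider the two parts of the cooling leg on which $\beta d/\ell$ lies in $[1+s,1+2s]$ and in $[1+3s,1+4s]$. Each contains a time at which $\mathcal D(g)\lesssim\gamma^{1+\kappa+10s}$. At these times $e^{\beta W(y)}\mathcal D(g)\lesssim\gamma^{2s}$, so Eq.~(\ref{trap1}) gives $\rho(\mathcal C)=(1+o(1))\pi(\mathcal C)$.

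Let $\beta'$ belong to the first of these times. Between the two times, $\mathcal C$ must lose a probability $\gtrsim e^{-\beta'\kappa d}\ge\gamma^{\kappa+2s}$. By Eq.~(\ref{trap2}) it loses only $\lesssim\gamma^se^{-\beta'\kappa d}+\gamma^{\kappa+10s}$. This is a contradiction. Since $s$ is arbitrary, Result 1 follows.

\medskip
Result 1 confirms the power-law form used in Ref.~\cite{bspk}. It also agrees with the conclusion drawn there that the exponents are not universal, since $\kappa$ is a property of the landscape. The difference $\alpha-\epsilon\approx0.23$, however, cannot be asymptotic for this dynamics.

Result 2 shows this more directly. If the loop peaks at a temperature $T_p$ in the range of Eq.~(\ref{res2}), and $\Delta E\ge2\gamma^p$, then
\begin{equation}\label{width}
\frac{\Delta A}{\Delta E}\ge\frac{T_p^4}{CN^C\ln^3(1/\gamma)} .
\end{equation}
For an activated transition $T_p\ge c/\ell$. Any power laws must then have $\alpha=\epsilon$, even if $N$ grows as $\gamma^{-o(1)}$.

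\subsection{The East model}

Having treated finite systems, we now consider an infinite one, in which ever higher barriers become relevant as $\gamma$ decreases. We take $T_m=0$ and put
\begin{equation}
a=D\ln2,\qquad b=\sqrt{2a\ell}=\sqrt{2D\ln2\,\ln(1/\gamma)} .
\end{equation}

\noindent\textbf{Result 3.} \emph{For every $D\ge1$ and $T_0$, and all small enough $\gamma$,}
\begin{equation}\label{res3}
e^{-b-C\sqrt{b\ln b}}\le\Delta A/T_0\le\Delta E\le b^Ce^{-b},\qquad ce^{-b}\le E_c(0)\le b^Ce^{-b}.
\end{equation}

Let $\Theta_x(t)$ be the temperature at the last legal ring at $x$. This is a local fictive temperature similar to that of Ref.~\cite{keys}. Let $\xi_x$ be the number carried by that ring, so that $n_x=1$ exactly when $\xi_x\le q(\Theta_x)$. A site influences only the sites above it. We can therefore reveal any finite set of sites in increasing order, and each $\xi_x$ is uniform and independent of $\Theta_x$ and of what was revealed before. In particular, with $T=\gamma t$,
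\begin{equation}\label{hsite}
h(T)=\big\langle q(\Theta_x(-t))-q(\Theta_x(t))\big\rangle .
\end{equation}
The quantity averaged is nonnegative in every realization, because the temperature does not exceed $T$ between $-t$ and $t$.

We need two microscopic estimates. They adapt the random-midpoint recursion and the deletion algorithm of Chleboun, Faggionato and Martinelli~\cite{cfm} to a changing temperature. Both involve
\[
F_k(\beta)=\sum_{j=1}^k(\beta-aj)_+\le\frac{\beta^2}{2a},\qquad
F_k(\beta)=\frac{\beta^2-(\beta-ak)^2}{2a}-\frac{ak}2\quad\text{if }ak\le\beta .
\]
Let $I_k$ be the set of integers within $2^k/k$ of $2^k$, and let $K=\lceil b^2\rceil$.

\medskip\noindent\textbf{Relaxation estimate.} \emph{Let $2\le k\le3b/a$, $\beta'\le2b$ and $F_k(\beta')\le\ell-Cb\ln b$ with $C$ large. Let $\mathcal G$ be the event that a given set $Y\subset x-I_k^D$ contains an excitation. On either leg, every temperature interval of length $e^{-2b}$ with $\beta\le\beta'$ contains a time at which}
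\begin{equation}\label{relax}
|\langle1_{\mathcal G}\,(n_x-q)\rangle|\le e^{-2b}.
\end{equation}
\emph{This also holds for $Y=\{y\}$ in the box $[y,x]$, with empty surroundings and any initial state.}

\medskip
Let $x-y\in I_k^D$, and let $\sigma$ be a configuration in which $y$ is excited. We construct a random sequence of legal flips in $[y,x]\setminus\{x,y\}$ that ends with $c_x=1$. For $k=2$ we excite in order the empty sites on a fixed increasing lattice path from $y$ to $x$.

For $k\ge3$ let $B$ be the set of sites within $2^{k-1}/[k(k-1)]$ of $(x+y)/2$. Then $|B|\ge(2^{k-1}/k^2)^D$, and $z-y$ and $x-z$ lie in $I_{k-1}^D$ for all $z\in B$. There are two cases.
\begin{enumerate}
\item If $B$ contains an excitation, let $z$ be the first one in a fixed order. Run the sequence for $(z,x)$.
\item Otherwise choose $z$ uniformly in $B$. Run the sequence for $(y,z)$, excite $z$, and undo that sequence. Then run the sequence for $(z,x)$.
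\end{enumerate}
The sequence has length at most $C3^k$. Every configuration visited contains $\sigma$ and fewer than $m=6D+k+1$ further excitations.

Let $\pi$ be the equilibrium measure. Give each starting configuration $\sigma$ the weight $\pi(\sigma)$, and let $R_k\pi(\sigma')$ bound the weighted mean number of visits to any $\sigma'$. We may take $R_2=q^{-6D}$. In case 1, $z$ is among the first $m$ excitations of $\sigma'$ in $B$, which contributes $mR_{k-1}$. The first part of case 2 contributes $R_{k-1}$. In each of its other two parts, $z$ is one of at most $m$ excitations of $\sigma'$ in $B$. It was chosen with probability $1/|B|$, and exciting it changes $\pi$ by a factor $e^{-\beta}$. Hence
\[
R_k\le\big(m+1+2me^\beta/|B|\big)R_{k-1}\le Ck^{2D+1}e^{(\beta-ak)_+}R_{k-1}.
\]

To flip $x$, we run the sequence, flip $x$, and undo the sequence. The Cauchy--Schwarz inequality along this path gives, for $\beta\le\beta'$ and any $g$,
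\begin{equation}\label{eastpoinc}
\langle n_y\mathrm{Var}_xg\rangle_\pi\le e^{F_k(\beta')+Cb\ln b}\,\mathcal E(g),\qquad
\mathcal E(g)=\sum_{u\in\Lambda}\langle c_u\mathrm{Var}_ug\rangle_\pi .
\end{equation}
Here $\mathrm{Var}_u$ is the equilibrium variance over $n_u$, and $\Lambda$ is the smallest box containing $Y$ and $x$. In $\mathcal E$ only neighbors inside $\Lambda$ count toward $c_u$.

Condition on the history of the outside sites that influence $\Lambda$. They are not influenced by $\Lambda$, so $\Lambda$ evolves as a Markov chain that obeys detailed balance at each instant. Let $g^2$ be its density with respect to $\pi$. As in Eq.~(\ref{entropy}),
\[
\dot H\le-4\mathcal E(g)+|\dot\beta||\Lambda|,\qquad0\le H\le(\beta'+1)|\Lambda| .
\]
The interval lasts $e^{-2b}/\gamma$, and $|\Lambda|\le e^{Cb}$. At some time in the interval, the average of $\mathcal E(g)$ over histories is therefore at most $\gamma e^{Cb}$.

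Let $g_0$ and $g_1$ be the values of $g$ at $n_x=0$ and $1$. Using $q(1-q)(g_1+g_0)^2\le qg_1^2+(1-q)g_0^2$, we get
\[
\langle1_{\mathcal G}g^2(n_x-q)\rangle_\pi^2=\langle1_{\mathcal G}\,q(1-q)(g_1^2-g_0^2)\rangle_\pi^2\le\sum_{y\in Y}\langle n_y\mathrm{Var}_xg\rangle_\pi .
\]
Together with Eq.~(\ref{eastpoinc}) this proves Eq.~(\ref{relax}).

\medskip\noindent\textbf{Arrest estimate.} \emph{Let $\Lambda$ be the cube of radius $3Kr$ around $y$, with $r=2^k$. Let $\beta\le2b$, $|\Lambda|\le e^\beta$ and $F_k(\beta)\ge\ell+Cb$ with $C$ large. Put $t=1/(\gamma\beta)$, and suppose that $\Lambda\setminus\{y\}$ is empty at time $-t$. With probability at least $1-e^{-10b}$, the following holds throughout $[-t,t]$. If $y$ was excited, it stays excited, and all excitations within $Kr$ of $y$ lie at sites $u\ge y$. If $y$ was empty, there is no excitation within $Kr$ of $y$.}

\medskip
Call a configuration in $\Lambda$ bad if it has at least $K$ excitations, or if it has distinct excitations $u_0,\dots,u_k$ with $|u_j-u_0|\le2^j$. During $[-t,t+1]$ we have $q\le e^{-\beta}$. Revealing sites in order shows that $j$ given sites of $\Lambda\setminus\{y\}$ are all excited with probability at most $e^{-j\beta}$. At a given time, the probability of a bad configuration is thus at most
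\[
P_{\rm bad}=1/(K-1)!+|\Lambda|3^{Dk}e^{-F_k(\beta)} .
\]
A bad configuration survives for a time $1/|\Lambda|$ with probability at least $1/e$. The probability that one ever occurs is therefore at most $e|\Lambda|(2t+1)P_{\rm bad}\le e^{-10b}$. Assume that none occurs.

Given a set $\sigma\subset\Lambda$ of excitations, perform stages $j=1,\dots,r$. At stage $j$, delete simultaneously every remaining $u$ for which some remaining $v<u$ has $|u-v|\le j$. Let $\Phi(\sigma)$ be what is left. We compare $\Phi(\sigma)$ with $\Phi(\sigma\cup\{z\})$.

Suppose first that $z-e_i\in\sigma$. Start from $A=\{z-e_i,z\}$ and add, one at a time, excitations whose distance from $A$ is at most its diameter. Each addition at most doubles the diameter. Since the configuration is not bad, this stops at a diameter $j_0\le r$, and all other excitations are then farther than $j_0$ from $A$. During the first $j_0$ stages, $A$ does not interact with the rest and is reduced to its minimal elements. The same holds for $A\setminus\{z\}$, which has the same minimal elements. Hence a flip that is legal because of a neighbor in $\Lambda$ leaves $\Phi$ unchanged.

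Any other legal flip occurs at a site $z$ on the boundary of $\Lambda$. A new discrepancy between the two deletion processes can arise only above an earlier one, and within distance $r$ of it. There are fewer than $K$ excitations, so all discrepancies are closer than $Kr$ to $z$.

The part of $\Phi$ within $2Kr$ of $y$ is therefore conserved, and it equals $\{y\}$ or is empty. Start from any excitation within $Kr$ of $y$, and step down to an excitation within distance $r$ for as long as this is possible. We end within $2Kr$ of $y$, at an excitation that is never deleted. It must be $y$, which proves the estimate.

\medskip
\emph{Cooling.} Let $\beta_1=b-C_1\ln b$ and $\beta_2=b+C_2$. We write $q_i$ for the equilibrium density at $\beta_i$, and $t_i=1/(\gamma\beta_i)$. For $C_1$ large, the relaxation estimate applies with $\beta'=\beta_1$, $k=\lceil2b/a\rceil$ and $Y=x-I_k^D$. This set has $e^{3b/2}\le|Y|\le Ce^{2b}$.

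On cooling $\Theta_u\ge T$, so $Y$ is empty with probability at most $(1-q_1)^{|Y|}\le e^{-2b}$. Hence $|E_c-q|\le2e^{-2b}$ somewhere in every interval of length $e^{-2b}$. Since $E_c$ is monotone in $T$ and $E_c\ge q$,
\begin{equation}\label{cool}
0\le E_c-q\le Ce^{-2b}\qquad\text{for }\beta\le\beta_1 .
\end{equation}
For $\beta\ge\beta_1-1$ it follows that $0\le h\le E_c\le Ce^{-\beta_1}\le b^Ce^{-b}$.

At time $-t_2$ a site is certainly excited if $\xi_u\le q_2$. Call it exceptional if it is excited although $\xi_u>q_1$. Since $\Theta_u(-t_2)\le\Theta_u(-t_1)$, Eq.~(\ref{cool}) shows that this has probability at most $Ce^{-2b}$.

Let $k_2$ be the largest integer for which the cube $\Lambda_2$ of radius $3K2^{k_2}$ has at most $e^{\beta_1}/b$ sites. Then $ak_2=b-O(\ln b)$, and for $C_2$ large the arrest estimate applies with $k_2$ and $\beta_2$. Call $y$ a \emph{seed} if, at time $-t_2$, it is the only excitation in the cube $\Lambda_2$ centered on it. We have
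\begin{equation}\label{seed}
\mathrm{Prob}(y\text{ is a seed})\ge q_2(1-q_1|\Lambda_2|)-C|\Lambda_2|e^{-2b}\ge ce^{-b}.
\end{equation}
A seed survives to $T=0$ with probability $1-o(1)$. This completes the bounds on $E_c(0)$.

\emph{Heating.} The cubes $\Lambda_2$ centered in $Y$ cover at most $2|Y|$ sites. Apply Chernoff's bound to the sites with $\xi_u\le q_1$ and Markov's inequality to the exceptional ones. Except with probability $Ce^{-b}$, this region holds at most $6q_1|Y|$ excitations at time $-t_2$. Then at most $6|Y|/b$ of the cubes are nonempty.

By the arrest estimate, at least half of the sites of $Y$ have no legal ring in $[-t_2,t_2]$, again except with probability $Ce^{-b}$. These sites have $q(\Theta_u)\ge q_2$ at all later times. On heating with $\beta\le\beta_1$, the set $Y$ is therefore empty with probability at most $Ce^{-b}+(1-q_2)^{|Y|/2}\le Ce^{-b}$.

Let $1/T\le\beta_1-1$. By Eqs.~(\ref{relax}) and (\ref{cool}) there is a $T'=\gamma t'$ in $[T-e^{-2b},T]$ with $h(T')\le Ce^{-b}$. At the later time $t=T/\gamma$ we have $\Theta_x(t)\ge\min[\Theta_x(t'),T']$. Both arguments of the minimum are at most $\Theta_x(-t')$, so
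\[
q(\Theta_x(t))\ge q(T')-\big[q(\Theta_x(-t'))-q(\Theta_x(t'))\big].
\]
Averaging gives $E_h(T)\ge q(T')-h(T')$, and hence $h(T)\le Ce^{-b}$. This proves $\Delta E\le b^Ce^{-b}$.

\emph{Freezing and thawing at different temperatures.} It remains to bound the area from below. Let $T_-=1/\beta_-$ and $T_+=1/\beta_+$ be the temperatures of the last legal ring at $x$ on cooling and of the first on heating. For $T$ between them, the quantity averaged in Eq.~(\ref{hsite}) is at least $|q(T)-q(T_-)|$. For any $\beta_3\le2b$ and $0<\omega\le1$, integration over $T$ therefore gives
\begin{equation}\label{mismatch}
\Delta A\ge c\,\omega^2b^{-2}e^{-\beta_3}\,\mathrm{Prob}\big(\beta_2\le\beta_+\le\beta_3,\ |\beta_+-\beta_-|\ge\omega\big).
\end{equation}

Let $k_*$ be the largest integer with $ak_*\le b-C_*\sqrt{b\ln b}$. For $C_*$ large, the relaxation estimate applies with $k_*$ and $\beta'=\beta_2+1$. At most one site $y\in x-I_{k_*}^D$ can be a seed. By Eq.~(\ref{seed}), one of them is a seed with probability at least $e^{-C\sqrt{b\ln b}}$. We condition on this, and show that the event in Eq.~(\ref{mismatch}) then has probability at least $1/4$.

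Let $k_3$ be the largest integer with $3K2^{k_3}<2^{k_*-1}$, and put $\beta_3=b+C_*^2\ln b$. These values satisfy the conditions of the arrest estimate. The corresponding cube around $x$ is empty at time $-t_2$ and has $o(e^{\beta_2})$ sites. With probability $1-o(1)$ it is also empty at time $-t_3$. The arrest estimate then gives $\beta_+\le\beta_3$ with probability $1-o(1)$.

Let $Q=[y,x]$. Since $|Q|=o(e^{\beta_2})$, with probability $1-o(1)$ the seed is the only excitation in $Q$ at time $0$. By the arrest estimate around $y$, the outside neighbors below $Q$ stay empty until $t_2$, also with probability $1-o(1)$. During $[0,t_2]$ we may thus replace the evolution in $Q$ by that of an isolated box started from $\{y\}$, with the same rings. This auxiliary chain is independent of the cooling leg, and in particular of $\beta_-$.

In the auxiliary chain, Eq.~(\ref{relax}) gives $\langle n_x\rangle\ge q-e^{-2b}$ at some time with $\beta_2\le\beta\le\beta_2+1$. On the other hand, $\langle n_x\rangle$ is at most $q$ times the probability that $x$ has had a legal ring. Hence $\beta_+\ge\beta_2$ with probability $1-o(1)$.

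Finally we show that $\beta_+$ cannot be concentrated. Stop the auxiliary chain at the first legal ring at $x$, or when $K$ excitations are present besides $y$. By the bound on bad configurations, the second possibility has probability $o(1)$ before $t_2$. Let $\mu_t(\sigma)$ be the probability that the chain is still running and has the further excitations $\sigma$. Its total mass is the survival probability $S(t)$.

The weight $w_t(\sigma)=e^{-\beta|\sigma|}$ is stationary for the unstopped chain at the current temperature, and it does not decrease on heating. Therefore $f_t=\mu_t/w_t\le1$. Moreover $\sum_{\sigma\ne\emptyset}w_t(\sigma)=o(1)$ up to time $t_2$, so that
\begin{equation}\label{overlap}
\sum_\sigma\mu_t(\sigma)f_s(\sigma)=S(t)S(s)+o(1).
\end{equation}
Let $\mathcal D_t$ be the Dirichlet form of the stopped chain with weight $w_t$, including the loss terms. For any fixed function $\varphi$,
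\[
\frac d{dt}\sum_\sigma\mu_tf_t\le-2\mathcal D_t(f_t),\qquad\frac d{dt}\sum_\sigma\mu_t\varphi=-\mathcal D_t(f_t,\varphi).
\]
The first relation gives $\int\mathcal D_t(f_t)\,dt\le1/2$. Since $|\sigma|\le K$, we also have $\mathcal D_t\le C\mathcal D_s$ whenever $|\beta(t)-\beta(s)|\le2/K$.

Let $[t,t']$ correspond to a part of $[\beta_2,\beta_3]$ of length at most $2\omega\le1/K$. Let $\tau$ be the duration of the preceding interval of length $1/K$ in $\beta$. That interval contains a time $s$ with $\mathcal D_s(f_s)\le1/(2\tau)$. Taking $\varphi=f_s$ and using the Cauchy--Schwarz inequality, we obtain
\[
\Big|\sum_\sigma(\mu_t-\mu_{t'})f_s\Big|\le C\sqrt{(t'-t)/\tau}\le C\sqrt{K\omega}.
\]
Since $S(s)\ge S(t)-S(t')$, Eq.~(\ref{overlap}) yields
\begin{equation}
S(t)-S(t')\le C(K\omega)^{1/4}+o(1).
\end{equation}

Choose $\omega=c/K$ with $c$ small. Whatever the value of $\beta_-$, the probability that $\beta_+$ lies in $[\beta_2,\beta_3]$ and within $\omega$ of $\beta_-$ is then below $1/2$. The event in Eq.~(\ref{mismatch}) thus has conditional probability at least $1/4$. It follows that $\Delta A\ge e^{-b-C\sqrt{b\ln b}}$, which completes the proof of Result 3.

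\medskip
As in Ref.~\cite{bspk}, we define $T_g$ as the fictive temperature at $T=0$, that is, by $q(T_g)=E_c(0)$. Result 3 gives $1/T_g=b+O(\ln b)$. The apparent exponents of the loop are
\begin{equation}
\frac{\ln\Delta A}{\ln\gamma}\sim\frac{\ln\Delta E}{\ln\gamma}\sim\sqrt{\frac{2D\ln2}{\ln(1/\gamma)}}\sim(2D\ln2)\,T_g .
\end{equation}
They agree with each other, grow as $\sqrt D$, and drift slowly to zero. The experimental exponents quoted in Ref.~\cite{bspk}, 0.29 and 0.15, are smaller than the simulated ones and closer together. This is the direction that our results suggest, although it is not a test of them.

\section{Summary}

We have derived the scanning-rate dependence of the calorimetric hysteresis loop in every dimension for two standard glass formers. For a finite Lennard-Jones mixture whose ground state is unique up to symmetry, area and height share the exponent $\kappa$ of Eq.~(\ref{kappa}). The width of the transition obeys the lower bound of Eq.~(\ref{width}) for any landscape, so it should not be extrapolated as a power of the rate.

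For the infinite East model the loop closes more slowly than any power of the rate. Area and height follow a stretched exponential in $\ln(1/\gamma)$, with the exact coefficient $\sqrt{2D\ln2}$. The loop is as large as the residual energy, on this logarithmic scale, because the temperature at which a site thaws cannot be locked to the one at which it froze.

The results for the mixture are proved for Monte Carlo dynamics, not for Nos\'e--Hoover dynamics. We have not evaluated $\kappa$ for a particular mixture, and our constants do not locate the rate at which the asymptotic laws set in. The fits of Ref.~\cite{bspk} are therefore not contradicted within their range. The law for the Lennard-Jones mixture when $N\to\infty$ is taken first remains open.

\end{document}
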